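# A Mediator-Independent Milestone for Light Thermal Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the $e^+e^-$ production cross section of self-thermalized sub-GeV dark matter that freezes out by direct annihilation. The bound holds for any mediator spectrum and any history of kinetic decoupling, and it implies a minimum event yield for a positron beam.

## Introduction

Dark matter (DM) that once annihilated into Standard Model (SM) particles can also be made from them. Izaguirre, Krnjaic, Schuster, and Toro [1] turned this fact into a quantitative goal. For a dark photon $A'$ well above the DM pair threshold, the relic abundance fixes $y=\epsilon^2\alpha_D(m/m_{A'})^4$ at each DM mass $m$, and a few experiments can reach that value. This milestone guides the LDMX program [2], and direct detection has since excluded the scalar benchmark (see [3]).

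The milestone fails near $m_{A'}=2m$, a region that planned experiments do not cover [4]. Assuming kinetic equilibrium, Feng and Smolinsky [5] found $\epsilon^2\propto\epsilon_R^{1/2}$ there, with $\epsilon_R=m_{A'}^2/4m^2-1$, and concluded that the pseudo-Dirac target has no floor. Early kinetic decoupling can lower the target further [6–10]. The work closest to ours is by Bélanger, Chakraborti, Delaunay, and Jomain [10], who give an approximate solution for one narrow resonance that includes the heating of DM by its own annihilation. Each of these calculations fixes a line shape and a decoupling history, so none bounds the signal in other models.

In this paper, we prove a bound that holds for all line shapes and all decoupling histories. It covers the symmetric, inelastic, and asymmetric scenarios of [1], provided the DM has a temperature of its own. We show that the comoving abundance cannot fall below an envelope proportional to $a^{-8/7}$, where $a$ is the scale factor, and that this exponent is optimal. Detailed balance then gives a minimum production cross section, including a floor for pseudo-Dirac DM that no tuning of the mediator can evade. Using detailed balance to predict accelerator signals goes back to Birkedal, Matchev, and Perelstein [11], who assumed nonresonant $s$- or $p$-wave annihilation.

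## Light Dark Matter With an Arbitrary Mediator

Let the DM have $g$ states in total, so $g=2$ for a complex scalar and $g=4$ for a (pseudo-)Dirac fermion. Inelastic DM has two levels of equal multiplicity and masses $m\pm\delta/2$, which annihilate only with each other. Asymmetric DM has a conserved asymmetry $\eta$ per unit entropy. Otherwise $\delta=\eta=0$.

Let $\sigma(s)$ be the unpolarized cross section for $e^+e^-\to$ DM pair, and let $B_e(s)$ be the fraction of annihilations at that $s$ that end in $e^+e^-$. Define

$$L(T)=\int_{4m^2}^\infty\frac{ds}{s}\,\frac{\sigma(s)}{B_e(s)}\,e^{-E/T},\qquad E\equiv\sqrt s-2m .\tag{1}$$

The bound uses only $\sigma\ge0$, so the number, spins, masses, and widths of the mediators are arbitrary.

A plasma at temperature $T$ creates pairs at a rate per volume $\gamma=(T/8\pi^4)\int ds\,s^{3/2}K_1(\sqrt s/T)\,\sigma/B_e$ [12]. We work at leading order in $T/m$, where

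$$\gamma=\frac{2m^{9/2}T^{3/2}}{\pi^{7/2}}e^{-2m/T}L,\qquad n_{\rm eq}=g\Big(\frac{mT}{2\pi}\Big)^{3/2}e^{-m/T}\cosh\frac{\delta}{2T}.$$

By detailed balance, a symmetric gas of total density $n$ and temperature $T$ loses particles at a rate $Kn^2$ per volume, with

$$K(T)=\frac{2\gamma}{n_{\rm eq}^2}=\frac{32}{\sqrt\pi\,g^2}\Big(\frac mT\Big)^{3/2}\frac{L(T)}{\cosh^2(\delta/2T)}.\tag{2}$$

Writing $\langle E\rangle_T$ for the mean of $E$ under the weight in Eq. (1), we have

$$b\equiv-\frac{d\ln K}{d\ln T}=\frac32-\frac{\langle E\rangle_T}{T}-\frac\delta T\tanh\frac{\delta}{2T}\le\frac32 .\tag{3}$$

**Assumptions** We require the following.

1. Pair annihilation into SM particles and its inverse are the only reactions that change DM number.
2. Self-scattering keeps the DM velocities and level populations thermal at some temperature $T_\chi$.
3. The expansion is standard: entropy is conserved, and $aT$ and $a^2H$ do not decrease.
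4. At some $T_0=m/x_0$ with $x_0\ge10$, the DM has $T_\chi\ge T_0$ and its comoving abundance is falling at least as fast as $a^{-8/7}$.

The last condition holds for any relic still in equilibrium at $T_0$, since its abundance then falls roughly as $a^{-(x_0-3/2)}$. We take $x_0=10$ in all numbers. The inequalities below are exact consequences of the nonrelativistic equations, but relativistic corrections of order $1/x_0$ can shift their coefficients by tens of percent.

**Boltzmann Equations** Let $\tau=\ln(a/a_0)$ vanish at $T_0$, and let a prime denote $d/d\tau$. With $s_{\rm th}$ the entropy density, set $Y=n/s_{\rm th}$, $u=1/Y$, and $J=2\gamma/(s_{\rm th}H)$. The net depletion rate is

$$\nu\equiv\frac{u'}{u}=\frac{s_{\rm th}K(T_\chi)}{H}\,\frac{1-\eta^2u^2}{u}-Ju .\tag{4}$$

The source $J$ decays quickly. Because $d\ln\gamma/d\ln T\ge 2m/T+3/2$ and $(\ln s_{\rm th}H)'\ge-5$,

$$J'/J\le5-(2x_0+\tfrac32)\,|T'/T|\le-\tfrac87 .\tag{5}$$

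The last step needs only $|T'/T|\ge0.3$, which the SM plasma satisfies.

The mean energy of a DM particle in excess of $m$ is $\bar e(T)=\frac32T-\frac\delta2\tanh\frac{\delta}{2T}$, so the heat capacity is $c=d\bar e/dT\ge\frac32$. An annihilating pair carries $\frac32T$ in its center-of-mass motion, so each annihilating particle has mean energy $e_a(T)=\frac34T+\frac12\langle E\rangle_T$. This increases with $T$, since $d\langle E\rangle_T/dT={\rm Var}(E)/T^2$. Newly created particles have mean energy $e_a$ at the plasma temperature.

Eq. (3) gives $\bar e-e_a=bT/2$. Energy conservation therefore reads

$$c\,T_\chi'=-3T_\chi+\tfrac12b\,\nu\,T_\chi+Ju\,[e_a(T)-e_a(T_\chi)]+q,\tag{6}$$

where $b=b(T_\chi)$ and $q$ is the heat per particle gained from the plasma per unit $\tau$. Eqs. (4) and (6) are the coupled Boltzmann equations of [6,7], with splitting and asymmetry included.

We allow $q(\tau)$ to be any function that is nonnegative when $T_\chi\le T$, as the second law requires. This includes early, late, and repeated decoupling. Eq. (6) then limits the cooling rate $\theta\equiv-T_\chi'/T_\chi$:

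$$c\,\theta\le3-\tfrac12b\nu\qquad\text{whenever }T_\chi\le T.\tag{7}$$

## Freeze-Out Confronts an Arbitrary Line Shape

Let $T_h$ be any upper bound on $T_\chi$ for $\tau\ge0$. One may take $T_h=T_0$ unless the gas becomes hotter than $T_0$, and $T_h=\infty$ is always allowed. Define

$$\Sigma=L(T_h),\qquad K_0=\frac{32\,x_0^{3/2}}{\sqrt\pi\,g^2}\,\Sigma,\qquad k_0=K_0\,\frac{s_{\rm th}}{H}\Big|_{T_0},$$

$$\mathcal S=\max\Big\{1,\ \sup_{T\le T_h}K(T)/K_0\Big\}.$$

Thus $\Sigma$ is an integrated production cross section, and $\mathcal S$ is the largest enhancement of annihilation at low temperature. Eq. (2) implies

$$K(T)\le K_0\,(T_0/T)^{3/2}\qquad\text{for }T\le T_h.\tag{8}$$

Our main result is that every solution satisfying assumptions 1–4 obeys

$$\boxed{\ \frac1{Y(a)}\le\frac78\,k_0\Big(\frac a{a_0}\Big)^{8/7},\qquad\frac1{Y_\infty}\le\frac{15}{8}\,k_0\,\mathcal S^{8/15}.\ }\tag{9}$$

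The physical reason is a feedback. Cooling speeds up annihilation only when $b>0$, and in that case annihilation removes the least energetic particles and heats the rest. The proof has three steps.

**Growth of the Annihilation Rate** Since $K$ may have many peaks, we replace it by an envelope:

$$\tilde K(T)=\max_{T\le T_1\le T_h}K(T_1),\qquad\hat K(\tau)=\max\{\tilde K(T_\chi),\,K_0e^{3\tau/2}\}.$$

Set $k=s_{\rm th}\hat K/H$. Eq. (8) and assumption 4 give $k(0)=k_0$. These functions are absolutely continuous, and their derivatives are understood almost everywhere. We claim that

$$\frac{u'}u\le F(u,k)\equiv\frac{k\,(1-\eta^2u^2)}{u}-Ju,\qquad\frac{k'}k\le G(u,k)\equiv\max\Big\{\frac12,\ 2-\frac34F\Big\}.\tag{10}$$

The first inequality follows from $K(T_\chi)\le\hat K$ and $\eta u\le1$.

For the second, assumption 3 gives $k'/k\le\hat K'/\hat K-1$. We therefore need only consider times when $\hat K'/\hat K>3/2$. At such a time, three things hold.

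- We have $\hat K>K_0e^{3\tau/2}$. Otherwise $\hat Ke^{-3\tau/2}$ would be at its minimum and its derivative would vanish.
- We have $\tilde K(T_\chi)=K(T_\chi)$. Otherwise $\tilde K$, and hence $\hat K$, would be locally constant.
- Consequently $K(T_\chi)>K_0e^{3\tau/2}$, and Eq. (8) forces $T_\chi<T_0e^{-\tau}\le T$.

Since $\hat K=K(T_\chi)$ at this time, $\nu=F$. Since $K$ does not exceed $K(T_\chi)$ just above $T_\chi$, we also have $b\ge0$. The nonnegative difference $\hat K-K(T_\chi)$ vanishes, so its derivative does too, and $\hat K'/\hat K=b\theta$. Eq. (7) and $c\ge3/2$ now give

$$\tfrac32<b\theta\le b\,(2-b\nu/3).$$

If $\nu\ge2$, the right side is at most $b(2-2b/3)\le3/2$, a contradiction. So $\nu<2$, and the right side increases with $b$ on $[0,3/2]$. Hence $b\theta\le3-3\nu/4$, which proves Eq. (10).

**A Comparison Solution** Let $u_0=u(0)$ and $\kappa=k_0(1-\eta^2u_0^2)e^{8\tau/7}$. Define $\bar u$ by

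$$\bar u'=\kappa-J\bar u^2,\qquad\bar u(0)=u_0 .\tag{11}$$

Its growth rate $\bar\nu=\kappa/\bar u-J\bar u$ starts at $F(u_0,k_0)\ge\nu(0)\ge8/7$. By Eq. (5),

$$\bar\nu'=\frac\kappa{\bar u}\Big(\frac87-\bar\nu\Big)-J\bar u\Big(\frac{J'}J+\bar\nu\Big)\ge-\Big(\frac\kappa{\bar u}+J\bar u\Big)\Big(\bar\nu-\frac87\Big).$$

Therefore $\bar\nu\ge8/7$ at all times, and $\bar u$ increases.

While $\eta\bar u<1$, define $\bar k=\kappa/(1-\eta^2\bar u^2)$. Then $\bar k(0)=k_0$, and

$$\bar u'/\bar u=F(\bar u,\bar k),\qquad\bar k'/\bar k\ge\tfrac87\ge G(\bar u,\bar k).$$

Now $F$ is nondecreasing in $k$ for $\eta u\le1$, and $G$ is nondecreasing in $u$. The standard comparison argument for such systems [13] runs as follows. Let

$$D=\max\{0,\ \ln(u/\bar u),\ \ln(k/\bar k)\}.$$

Where the second entry is the largest, $D'\le F(e^D\bar u,e^D\bar k)-F(\bar u,\bar k)$. Where the third is the largest, the same holds with $G$ in place of $F$. Both functions are locally Lipschitz, so $D'\le{\rm const}\times D$ on any compact interval. Since $D(0)=0$, Gronwall's inequality gives $D=0$.

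Thus $u\le\bar u$ while $\eta\bar u<1$. If $\bar u$ later passes $1/\eta$, then $u\le1/\eta\le\bar u$ holds trivially.

**The Relic Abundance** Eq. (11) gives $\bar u'\le k_0e^{8\tau/7}$, so

$$u\le u_0+\tfrac78k_0\,(e^{8\tau/7}-1).$$

Also $8/7\le F(u_0,k_0)\le k_0/u_0$, so $u_0\le\frac78k_0$. This proves the first bound in Eq. (9).

Use that bound until $e^\tau=\mathcal S^{7/15}$, where it gives $u\le\frac78k_0\mathcal S^{8/15}$. Afterward, Eq. (4) gives $u'\le\mathcal Sk_0e^{-\tau}$, which adds at most $k_0\mathcal S^{8/15}$. This proves the second bound.

**Optimality** Take $\delta=\eta=q=0$, constant $a^2H$, and $Y\gg Y_{\rm eq}$ so that $J$ can be dropped. A narrow line at threshold has $b=3/2$. Eqs. (4) and (6) then have the exact solution

$$u=\tfrac78k_0e^{8\tau/7},\qquad T_\chi=T_0e^{-10\tau/7},$$

which saturates the first bound. This self-heating regime is not new: the powers $4/7$ and $7/10$ in the single-resonance analysis of [10] encode the same scaling. The new statement is that no other line shape, splitting, asymmetry, or decoupling history does better.

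For the second bound, put the line at $E=E_R$ and start with $T_\chi=T_0$ and $\nu=8/7$. Let $z=E_R/T_\chi$, $z_0=z(0)$, and $Q=e^{2\tau}T_\chi/T_0$. With $T_h=\infty$ and small $z_0$, we have $\mathcal S=(3/2ez_0)^{3/2}$, so Eq. (9) gives $u_\infty\le1.17\,k_0z_0^{-4/5}$.

Conversely, Eq. (6) gives $Q'/Q=b\nu/3\le\nu/2$, so $Q\le(u/u_0)^{1/2}$. As $u$ is bounded, $z$ eventually reaches $3/2$. Until then $b\ge0$, so $z'\le2z$ and

$$u'=k_0Q^{-1/2}\frac z{z_0}e^{-z}\ge k_0\Big(\frac{u_0}u\Big)^{1/4}\frac{e^{-z}z'}{2z_0}.$$

Integrating gives $u_\infty^{5/4}\ge\frac58k_0u_0^{1/4}(e^{-z_0}-e^{-3/2})/z_0$. For $z_0\to0$ this becomes $u_\infty\ge0.54\,k_0z_0^{-4/5}$. The exponent $8/15$ is therefore optimal, and the coefficient is within a factor of 2.2 of optimal.

## The Status and Future of the Thermal Milestone

Avoiding overproduction requires $mY_\infty\le mY_{\rm obs}=0.437$ eV. With $s_{\rm th}/H=\sqrt{\pi g_*/45}\,M_{\rm Pl}T$, Eq. (9) becomes

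$$\Sigma\ge\frac8{15}\,\sigma_0\,\mathcal S^{-8/15},\qquad\sigma_0\equiv\frac{\sqrt{45}\,g^2}{32\sqrt{g_*x_0}\,M_{\rm Pl}\,mY_{\rm obs}}=2.4\times10^{-38}\,{\rm cm}^2\Big(\frac g4\Big)^2,\tag{12}$$

for $g_*=10.75$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV. This is the mediator-independent counterpart of the $y$ milestone. The nonresonant benchmarks of [1] have $\mathcal S\simeq1$. Three other cases follow, and Table I collects them.

**Narrow Resonances** A narrow line has $E_R\simeq m\epsilon_R$, so for $x_0\epsilon_R\le3/2e$,

$$\Sigma\ge0.85\,\sigma_0\,(x_0\epsilon_R)^{4/5}.\tag{13}$$

For a dark photon, $\int\sigma\,ds=4\pi^2\alpha\epsilon^2\,{\rm Br}(A'\to{\rm DM})$. When $B_e=1$, the quantity $\epsilon_{\rm eff}^2\equiv m^2\Sigma/\pi^2\alpha$ therefore equals $\epsilon^2\,{\rm Br}(A'\to{\rm DM})$.

**Inelastic DM** The function $w^{3/2}/\cosh^2(w/2)$ peaks at $w\simeq1.98$, where it is below 1.19. For $\delta\le T_0$, Eq. (2) then gives $\mathcal S\le1.19\,(T_0/\delta)^{3/2}$ for *every* line shape, and

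$$\Sigma\ge0.48\,\sigma_0\,(x_0\delta/m)^{4/5}.\tag{14}$$

The pseudo-Dirac scenario of [1], with $\delta\gtrsim100$ keV, thus has a floor that does not depend on the mass or width of the mediator. The scaling argument of [5], which found no floor, omits the depopulation of the heavier level.

If conversions between the levels freeze out with an excited fraction $f_*\ll1$, later annihilations can remove at most a fraction $2f_*$ of the DM, so Eq. (14) is essentially unchanged. It does not apply when conversions stop at $T_\chi\gg\delta$, as in [8].

**Arbitrary Tuning** A floor remains even for $\delta=0$ and $\mathcal S\to\infty$, if the annihilation products are electromagnetic. Annihilating an abundance $fY_{\rm obs}$ at redshift $z$ releases $\Delta\rho_\gamma/\rho_\gamma\simeq4.9\times10^3f/z$. For $z\gtrsim5\times10^4$, this gives the CMB a chemical potential [14]

$$\mu\simeq1.4\,\frac{\Delta\rho_\gamma}{\rho_\gamma}\,e^{-(z/z_\mu)^{5/2}},\qquad z_\mu=2\times10^6 .$$

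FIRAS requires $|\mu|<9\times10^{-5}$, and its Compton-distortion limit on later injection is stronger [15]. Hence $Y(z_\mu)\le1.08\,Y_{\rm obs}$. For $m=50$ MeV we have $a_\mu/a_0=1.5\times10^4$, and the first bound in Eq. (9) gives

$$\Sigma\ge\sigma_0\Big(\frac{a_0}{a_\mu}\Big)^{8/7}=4\times10^{-43}\,{\rm cm}^2\Big(\frac g4\Big)^2\Big(\frac{50\ {\rm MeV}}{m}\Big)^{8/7}.\tag{15}$$

Spectral distortions and Galactic X-rays have been used to constrain particular resonant models [9,10], for which they can be more restrictive. Eq. (15) requires no choice of model.

| Scenario | Minimum $\Sigma$ (cm²) | Minimum $\epsilon^2_{\rm eff}$ | Positrons per beam energy |
|---|---|---|---|
| No enhancement, $\mathcal S=1$ | $1.3\times10^{-38}$ | $1\times10^{-12}$ | $3\times10^{13}$ |
| Narrow line, $\epsilon_R=10^{-2}$ | $3\times10^{-39}$ | $3\times10^{-13}$ | $1\times10^{14}$ |
| Narrow line, $\epsilon_R=10^{-4}$ | $8\times10^{-41}$ | $7\times10^{-15}$ | $4\times10^{15}$ |
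| $\delta=100$ keV, any mediator | $5\times10^{-40}$ | $4\times10^{-14}$ | $6\times10^{14}$ |
| Any $\delta$, any mediator | $4\times10^{-43}$ | $4\times10^{-17}$ | $8\times10^{17}$ |

*Table I. Milestones for $g=4$, $m=50$ MeV, and $B_e=1$. The last column is the exposure that gives about three expected signal events in Eq. (16). For $g=2$, the minima are four times smaller and the exposures four times larger.*

**A Positron Energy Scan** Positron annihilation on atomic electrons is the time reverse of freeze-out, so it measures $\sigma(s)$ whatever the form of the interaction. The technique is established [16], and NA64 has begun a missing-energy program at several beam energies [17]. Our bounds give such a program a minimum yield.

A positron that has slowed from $E_b$ to $E_be^{-w}$ annihilates at $s=2m_eE_be^{-w}$. In the Bethe–Heitler approximation [18], the density of $w$ after $t$ radiation lengths is $w^{\beta t-1}e^{-w}/\Gamma(\beta t)$, with $\beta=1/\ln2$. Its Laplace transform is $(1+p)^{-\beta t}$.

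In a thick target, the track length $U(w)$ per unit $w$ therefore has transform $1/[\beta\ln(1+p)]$. The pole at $p=0$ and the cut at $p<-1$ give

$$U(w)=\frac1\beta\Big[1+e^{-w}\int_0^\infty\frac{e^{-w\xi}\,d\xi}{\pi^2+\ln^2\xi}\Big]>\ln2 .$$

Annihilations with $w\le\ln2$ leave at least half the beam energy missing, provided both DM particles escape. Beam energies spaced by factors of two thus cover every $s$ up to $s_{\max}$, the value at the highest energy. With $N$ positrons at each energy, the expected signal is

$$N_{\rm sig}\ge N\ell\int_{4m^2}^{s_{\max}}\frac{ds}s\,\sigma\ge N\ell\,\bar B_e\,(\Sigma-\Sigma_{\rm tail}),\qquad\ell=n_eX_0\ln2 .\tag{16}$$

Here $n_eX_0$ is the electron column density of one radiation length, so $\ell\simeq1.0\times10^{25}\,{\rm cm}^{-2}$ for plastic scintillator. The factor $\bar B_e$ is the minimum of $B_ee^{E/T_h}$ where $\sigma\ne0$, and $\Sigma_{\rm tail}$ is the part of $\Sigma$ above $s_{\max}$.

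Unitarity controls the tail. DM of spin at most $\frac12$, annihilating through $s$-channel mediators of spin at most 1, has at most 14 contributing angular momentum states. Then $\sigma/B_e\le14\pi/s$, and

$$\Sigma_{\rm tail}\le28\pi\,T_h\,s_{\max}^{-3/2}\,e^{-(\sqrt{s_{\max}}-2m)/T_h}.$$

For a 100 GeV beam, $m\le50$ MeV, and $T_h=T_0$, this is below $10^{-45}\,{\rm cm}^2$. Eight beam energies from 100 GeV down to 0.8 GeV then cover $10\le m\le50$ MeV, with exposures no larger than those in Table I. For a line near threshold, the same scan reaches $m\simeq150$ MeV.

For comparison, dark bremsstrahlung yields about $5\epsilon^2m_e^2/m_{A'}^2$ events per electron per radiation length [19]. At the pseudo-Dirac floor in Table I, $10^{16}$ electrons on a tenth of a radiation length would give only about $10^{-2}$ events.

Eq. (16) is a signal yield and not a projected sensitivity. Charged-current scattering, already identified as a limit on calorimetric searches [20], is of order $10^{-13}$ per positron here before vetoes. The reaction $e^+e^-\to\nu\bar\nu$ contributes about $2\times10^{-41}\,{\rm cm}^2$ at $\sqrt s=100$ MeV. An exclusion would require a detector study, and the last row of Table I lies far below both backgrounds.

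**Scenarios Outside the Bound** Secluded, forbidden, and $3\to2$ annihilation into mediators [21] violate assumption 1. Assumption 2 cannot be dropped either. With no scattering at all, a threshold line depletes each comoving momentum cell separately, as $f'\propto-e^{2\tau}f^2$ for occupation number $f$. An initially Maxwellian gas then has $Y\propto\tau^{3/2}e^{-2\tau}$ at late times, which violates Eq. (9). We expect assumption 2 to hold well at the large $\alpha_D$ of [1], since self-scattering is not suppressed by $\epsilon^2$.

**Summary** For self-thermalized DM that annihilates directly into SM particles, the relic abundance bounds the $e^+e^-$ production cross section from below for every mediator sector and every decoupling history. The exponents in Eq. (9) cannot be improved. For pseudo-Dirac DM of mass 10–50 MeV with $\delta\ge100$ keV that annihilates to electrons, about $6\times10^{14}$ positrons per beam energy produce at least three DM pairs on average, however finely the mediator is tuned.
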